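\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bP{{\mathbb P}}
\def\bE{{\mathbb E}}
\def\calG{{\mathcal G}}
\def\bl{\bar\lambda}

\begin{document}

\title[]{Coexistence theorems for FPP models with a slow prey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the chase-escape model a red species grows into empty vertices at rate $\lambda$ while a blue species takes over red vertices at rate $1$. We prove that a red species much slower than its pursuer can survive forever. This holds on $\bZ^d$ for large $d$, where we show that the threshold is of order $1/d$, and on the planar Poisson disc graph of high intensity.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

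In first-passage percolation (FPP) \cite{HW65} the edges of a graph carry independent non-negative passage times, and an infection started at one vertex reaches every other vertex along the quickest path. On $\bZ^d$ the infected region grows linearly and has an asymptotic shape. If the passage times are exponential with rate $\lambda$, then changing $\lambda$ only changes the speed of this growth.

H\"aggstr\"om and Pemantle \cite{HP98} let several infections compete, each vertex being kept by the first one to arrive. The basic question is whether the species can coexist, that is, whether all of them can grow without bound. For equal speeds this happens with positive probability \cite{HP98,GM05,H05}, and Pimentel \cite{P07} has shown that on the Poisson--Delaunay triangulation the survivors divide the plane into cones. For unequal speeds coexistence is expected to be impossible. This was proved in \cite{HP00} for all but countably many ratios of the rates, and recently by Amir, Elboim and Kozma \cite{AEK26} for all ratios on $\bZ^2$.

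The answer is expected to change when the faster species can only use the vertices opened by the slower one. In the \emph{chase-escape} model, red spreads to white vertices at rate $\lambda$ and blue spreads to red vertices at rate $1$. Kordzakhia \cite{K05} found the critical rate on a regular tree, and it is smaller than $1$. On a tree, however, blue has a single route to each vertex and red has exponentially many ways out. On a lattice blue can take shortcuts, and for $\lambda<1$ its asymptotic shape strictly contains that of red. Martin nevertheless conjectured, on the basis of simulations, that red can survive on $\bZ^2$ for some $\lambda<1$ (see \cite{K05,DJT20}). Later simulations put the threshold near $1/2$ \cite{TKL18,KGD21}.

The closest rigorous result is due to Durrett, Junge and Tang \cite{DJT20}. They showed that a stochastically slower red species can survive on the \emph{oriented} lattice of high dimension, for specially chosen passage times that imitate Bernoulli percolation. Hinsen, Jahnel, Cali and Wary \cite{HJCW20} found survival and extinction regimes on Poisson disc graphs. To our knowledge, survival with $\lambda<1$ has not been proved for the original model on $\bZ^d$ for any $d$, nor on any Poisson disc graph. One obstacle is that the process is not monotone: more red vertices give more routes to blue.

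In this work we prove the conjectured behavior in two settings:
\begin{itemize}
\item On $\bZ^d$ with $d$ large, red survives with positive probability for all $\lambda\geq C/d$, and it dies out for all $\lambda\leq 1/(8d)$ (Theorem \ref{t1});
\item On the planar Poisson disc graph of large intensity $\rho$, red survives with positive probability for all $\lambda\geq C\rho^{-1/8}$, and it spreads at linear speed in every direction (Theorem \ref{t2}).
\end{itemize}
We do not settle the conjecture for nearest-neighbor $\bZ^2$.

The main idea is that blue is fast only where the conquered vertices are crowded, and that crowding is itself a form of progress for red. We turn this into estimates on the passage of the infection from one cell of the graph to the next (Theorem \ref{t3} and Theorem \ref{t4}). These estimates hold whatever happens in the other cells, and so they need no monotonicity.

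\subsection{The chase-escape process}
Let $\calG$ be a locally finite graph with a root $0$, and attach an extra vertex $*$ to the root. At time $0$ the vertex $*$ is blue, the root is red and all other vertices are white. A red vertex \emph{infects} each white neighbor, which turns red, at rate $\lambda>0$. A blue vertex \emph{captures} each red neighbor, which turns blue, at rate $1$.

We denote by $A(t)$ the set of vertices of $\calG$ that are red or blue at time $t$, and we call them \emph{conquered}. We say that \emph{coexistence} occurs if $A(\infty):=\cup_t A(t)$ is infinite. On this event red is present at all times, and each species visits infinitely many vertices. Throughout we write
\[
\bl:=\min\{\lambda,1\}\,.
\]

\begin{theorem}\label{t1}
Let $\calG=\bZ^d$, $d\geq 2$. If $\lambda\leq 1/(8d)$ then coexistence has probability zero. On the other hand, for every $\epsilon>0$ there is $C=C(\epsilon)$ such that, if $\bl d\geq C$, then coexistence has probability at least $1-\epsilon$ and, for every $z\in\bZ^2$,
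\begin{equation}\label{e1}
\bP\Big(A\big(C(1+|z|)/\lambda\big)\mbox{ meets }\{z\}\times\bZ^{d-2}\Big)\geq 1-\epsilon\,.
\end{equation}
\end{theorem}

\begin{remark}\label{r1}
It is not known whether the probability of coexistence is monotone in $\lambda$. Theorem \ref{t1} shows that, for large $d$, both the smallest rate with coexistence and the largest rate without it lie between $1/(8d)$ and $C/d$. The critical rate of the $2d$-regular tree is asymptotic to $1/(8d)$ \cite{K05}. It is natural to expect the same constant on $\bZ^d$, but we do not prove this.
\end{remark}

For the second setting, take a Poisson point process of intensity $\rho$ in $\bR^2$ and add the origin as the root. The \emph{Poisson disc graph} $\calG_\rho$ is obtained by joining any two of these points at distance at most $1$. Probabilities refer to the graph and the process together.

\begin{theorem}\label{t2}
Let $\calG=\calG_\rho$. If $\lambda\leq 1/(4\pi\rho)$ then coexistence has probability zero. On the other hand, for every $\epsilon>0$ there is $C=C(\epsilon)$ such that, if $\bl^8\rho\geq C$, then coexistence has probability at least $1-\epsilon$ and, for every $x\in\bR^2$,
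\begin{equation}\label{e2}
\bP\Big(A\big(5(1+|x|)\big)\mbox{ has a point within distance $1$ of }x\Big)\geq 1-\epsilon\,.
\end{equation}
\end{theorem}

In particular, for every $\lambda>0$ red survives in the plane once the intensity is large. The extinction statements in both theorems come from the comparison with a tree in \cite{K05,DJT20}; we include the short proof.

\subsection{Red time and the propagation between cells}\label{cells}
To illustrate the approach, consider a set $V$ of vertices, and let $\Theta$ be the total time that its vertices spend being red. Suppose that red dies out. Then every conquered vertex $x$ is captured, and it is captured at a rate not larger than its number of conquered neighbors. Therefore $\Theta$ should be at least of order
\[
\sum_{x\in A(\infty)\cap V}\frac{1}{1+\#\{\mbox{conquered neighbors of }x\}}\,.
\]
In the meantime red has produced about $\lambda\Theta$ infections for each white neighbor available to a red vertex. If there are many white neighbors, these infections make the sum above larger than $\Theta$ allows, unless the conquered set becomes large. Using the red time as a clock is also behind the analysis of the complete graph by Kortchemski \cite{Ko15}.

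To make this precise we split the graph into \emph{cells} $V_z$, $z\in\bZ^2$. On $\bZ^d$ we take
\[
V_z:=\{z\}\times\bZ^{d-2}\,.
\]
On $\calG_\rho$ we let $V_z$ be the set of vertices in the square $5^{-1/2}\big(z+[-1/2,1/2)^2\big)$. Given an integer $s\geq1$, the \emph{seeding time} of the cell $z$ is
\[
T(z):=\inf\big\{t\geq0\,:\,|A(t)\cap V_z|\geq s\big\}\,.
\]
Given also $L>0$, we say that $z$ is \emph{bad} if $T(z)<\infty$ and $T(z')>T(z)+L$ for some nearest neighbor $z'$ of $z$ in $\bZ^2$.

\begin{theorem}\label{t3}
Let $\calG=\bZ^d$. For every $p\in(0,1)$ there are $s$ and $C$, depending only on $p$, such that the following holds if $\bl d\geq C$ and $L=(8s+2)/\lambda$. We have $\bP\big(T(0)>1/\lambda\big)\leq p$, and for every finite $\Gamma\subseteq\bZ^2$
\begin{equation}\label{ebad}
\bP\big(\mbox{all cells of $\Gamma$ are bad}\big)\leq p^{|\Gamma|}\,.
\end{equation}
\end{theorem}

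\begin{theorem}\label{t4}
Let $\calG=\calG_\rho$. For every $p\in(0,1)$ there are $s$ and $C$, depending only on $p$, such that the following holds if $\bl^8\rho\geq C$ and $L=8/100$. We have $\bP\big(T(0)>1\big)\leq p$, and \eqref{ebad} holds for every finite $\Gamma\subseteq\bZ^2$.
\end{theorem}

\subsection*{Overview}
In Section \ref{multi} we deduce Theorem \ref{t1} and Theorem \ref{t2} from Theorem \ref{t3} and Theorem \ref{t4}. In Section \ref{pre} we construct the process, prove the extinction bound, and introduce the supermartingales that replace independence between cells. We also prove there two geometrical lemmas. In Section \ref{prop} we prove Theorem \ref{t3} and Theorem \ref{t4}.

\section{Proof of the coexistence theorems}\label{multi}

We use two results from Section \ref{pre}. Lemma \ref{lext} gives extinction for small $\lambda$. Lemma \ref{lperc} states that, if \eqref{ebad} holds with $p\leq10^{-3}$, then for each $z\in\bZ^2$, with probability at least $1-600p$, there is a nearest-neighbor path from $0$ to $z$ made of at most $9(2|z|_1+1)$ cells, none of them bad. Along such a path the seeding time increases by at most $L$ at each step. Hence
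\begin{equation}\label{etime}
\bP\Big(T(z)\leq T(0)+9L(2|z|_1+1)\Big)\geq 1-600p\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
The first statement is Lemma \ref{lext} with $\Delta=2d$. For the second, apply Theorem \ref{t3} with $p=\min\{10^{-3},\epsilon/601\}$. By \eqref{etime}, with probability at least $1-\epsilon$,
\[
T(z)\leq\frac{1+9(8s+2)(2|z|_1+1)}{\lambda}\,.
\]
This gives \eqref{e1} after increasing $C$. In particular $\bP(T(z)<\infty)\geq1-\epsilon$ for every $z$. By Fatou's lemma, with probability at least $1-\epsilon$ infinitely many cells are seeded, and then $A(\infty)$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The first statement is Lemma \ref{lext} with $\Delta=\pi\rho$. For the second, apply Theorem \ref{t4} with the same $p$ as above. Let $z$ be the index of the square containing $x$. This square has diameter less than $1$, and $|z|_1\leq\sqrt{10}\,|x|+1$. By \eqref{etime}, with probability at least $1-\epsilon$,
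\[
T(z)\leq 1+0.72\big(2\sqrt{10}\,|x|+3\big)\leq 5(1+|x|)\,.
\]
This is \eqref{e2}, and coexistence follows from Fatou's lemma as before.
\end{proof}

\section{Auxiliary results}\label{pre}

\subsection{The probability space}\label{pre-ps}
To each ordered pair $(x,y)$ of neighbors attach independent exponential passage times $\sigma(x,y)$, of rate $\lambda$, and $\beta(x,y)$, of rate $1$. Denote by $r(x)$ and $b(x)$ the times at which $x$ turns red and blue, so that $r(0)=b(*)=0$. The vertex $x$ infects $y$ at time $r(x)+\sigma(x,y)$ if at that time $x$ is still red and $y$ is still white. It captures $y$ at time $\max\{b(x),r(y)\}+\beta(x,y)$ if $y$ is red at that time. By the lack of memory of the exponential distribution, this is the process of Section \ref{int}.

Set $\Delta:=2d$ on $\bZ^d$ and $\Delta:=\pi\rho$ on $\calG_\rho$. In both cases the mean number of self-avoiding paths with $j$ edges starting at the root is at most $\Delta^j$ (for $\calG_\rho$, by the Mecke formula). Each conquered vertex $x$ is the end of such a path, its \emph{infection path}, along which the times $\sigma$ add up to $r(x)$. Thus $\bE|A(t)|\leq\sum_j(\Delta\lambda t)^j/j!<\infty$, and the process does not explode.

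\begin{lemma}\label{lext}
If $4\lambda\Delta\leq1$ then $\bE|A(\infty)|<\infty$.
\end{lemma}

\begin{proof}
Suppose that $(x_0,\dots,x_j)$ is an infection path, with $x_0=0$, and put $x_{-1}:=*$. Then $r(x_i)\leq b(x_{i-1})$ for $0\leq i\leq j$, and so $b(x_i)\leq b(x_{i-1})+\beta(x_{i-1},x_i)$. The inequality $r(x_j)\leq b(x_{j-1})$ therefore implies
\[
\sum_{i=1}^{j}\sigma(x_{i-1},x_i)\leq\sum_{i=0}^{j-1}\beta(x_{i-1},x_i)\,.
\]
This event has probability at most $\theta^j$, where $\theta:=1$ if $\lambda\geq1$ and $\theta:=4\lambda/(1+\lambda)^2$ if $\lambda<1$. (In the second case use Chernoff's bound with exponent $(1-\lambda)/2$.) Since $\theta<4\lambda$, we get $\bE|A(\infty)|\leq\sum_j(\Delta\theta)^j<\infty$.
\end{proof}

In the next lemma and in part \ref{pre-test} the graph is fixed.

\begin{lemma}\label{lstart}
If the root has at least $M\geq 2s$ neighbors in $V_0$ then, for all $t>0$,
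\[
\bP\big(T(0)>t\big)\leq\frac{2s}{\lambda M}\Big(1+\frac1t\Big)\,.
\]
\end{lemma}

\begin{proof}
Let $\tau:=\min\{T(0),b(0)\}$. Before $\tau$ the root is red and has at least $M/2$ white neighbors in $V_0$. So $|A(t)\cap V_0|$ increases at rate at least $\lambda M/2$. It does so fewer than $s$ times up to $\tau$, whence $\bE\tau\leq 2s/(\lambda M)$. The only blue vertex before $\tau$ is $*$, so $\bP(\tau=b(0))=\bE\tau$. Finally, if $T(0)>t$ then $\tau=b(0)$ or $\tau>t$, and Markov's inequality completes the proof.
\end{proof}

\subsection{Tests}\label{pre-test}
The process has two kinds of transitions: the infection of a vertex $y$ by a vertex $x$, and the capture of a vertex $x$. We say that both are \emph{located} at $x$, the red vertex involved. Let $q_e(\omega)$ be the rate of the transition $e$ in the configuration $\omega$, and let $\omega_t$ be the configuration at time $t$.

A \emph{test} in the cell $z$ consists of weights $g_e(\omega)\in[-1,1]$, which vanish unless $e$ is located in $V_z$, and of a function $\kappa(\omega)\geq0$, such that for every configuration $\omega$
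\begin{equation}\label{etest}
\sum_e q_e(\omega)\big(e^{g_e(\omega)}-1\big)\leq-\kappa(\omega)\,.
\end{equation}
Its \emph{score} is
\[
S(t):=\sum_{u\leq t}g_{e(u)}(\omega_{u-})+\int_0^t\kappa(\omega_u)\,du\,,
\]
where the sum is over the jump times $u$ of the process and $e(u)$ is the transition made at time $u$. We say that the test \emph{reaches} $h$ if $S(t)\geq h$ for some $t$. The following is the usual exponential bound for counting processes.

\begin{lemma}\label{ltest}
Given $h>0$ and $j$ tests in $j$ different cells, the probability that all of them reach $h$ is at most $e^{-jh}$.
\end{lemma}

\begin{proof}
Let $S_i$ be the score of the $i$th test and $\tau_i$ the first time that it reaches $h$. Set $M_t:=\exp\sum_iS_i(t\wedge\tau_i)$. A transition has nonzero weight in at most one of the tests. So the drift of $M$ is $M_t$ times a sum, over the tests not yet stopped, of the terms $\kappa+\sum_eq_e(e^{g_e}-1)$. These are nonpositive by \eqref{etest}.

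Only finitely many configurations with $|A|\leq k$ can occur, and the process does not explode. Hence $M$ is a nonnegative local supermartingale with $M_0=1$. If all $\tau_i$ are finite then $M_t\geq e^{jh}$ for large $t$, and the lemma follows from the maximal inequality.
\end{proof}

When checking \eqref{etest} we will use that $e^g-1\leq2g$ and $1-e^{-g}\geq g/(1+g)$ for $g\in[0,1]$.

\subsection{Some geometrical aspects of the lattice}\label{pre-geom}
Let $B\subseteq\bZ^n$ be finite, and let $\deg_B(x)$ be the number of neighbors of $x$ in $B$. We say that $B$ \emph{uses} the direction $i\in\{1,\dots,n\}$ if it contains two neighbors that differ in the $i$th coordinate. Define
\[
D(B):=\#\{\mbox{directions used by }B\}\quad\mbox{ and }\quad H(B):=\sum_{x\in B}\frac{1}{\deg_B(x)+5}\,.
\]
The next lemma says that a set cannot use many directions and be crowded everywhere. It is important that the constants do not depend on $n$.

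\begin{lemma}\label{ldir}
We have $D(B)\leq14H(B)$ and $|B|\leq\big(28H(B)+5\big)H(B)$.
\end{lemma}

\begin{proof}
Keep each direction independently with probability $1/2$. Let $c$ be the number of connected components of $B$ when only edges in the kept directions are allowed.

Now restore the other directions used by $B$, one at a time. An edge in direction $i$ joins two points with different $i$th coordinates, and these cannot be connected before $i$ is restored. So each restored direction lowers the number of components, and there are at most $c$ of them. Taking expectations gives $D(B)\leq2\,\bE c$.

On the other hand, $c$ is the sum over $x\in B$ of the inverse size of the component of $x$. Suppose that the edges of $B$ at $x$ have $j$ different directions, so that $\deg_B(x)\leq2j$. The component of $x$ has at least $1+X$ points, where $X$ is binomial with parameters $j$ and $1/2$. Since
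\[
\bE\frac1{1+X}\leq\min\Big\{1,\frac2{j+1}\Big\}\leq\frac7{2j+5}\leq\frac{7}{\deg_B(x)+5}\,,
\]
we get $\bE c\leq7H(B)$, which proves the first inequality. All degrees in $B$ are at most $2D(B)$. Hence $|B|\leq(2D(B)+5)H(B)$, and the second inequality follows.
\end{proof}

We also need a Peierls argument in $\bZ^2$. Two cells are \emph{$*$-neighbors} if they are at $\ell^\infty$ distance $1$. We use two standard facts. First, there are at most $22^j$ $*$-connected sets of $j$ cells containing a given cell. Second, let $U_0$ be finite and connected, and let $z\notin U_0$. Then the cells outside $U_0$ that have a nearest neighbor in $U_0$, and that can be joined to $z$ by a nearest-neighbor path avoiding $U_0$, form a $*$-connected set \cite{T13}.

\begin{lemma}\label{lperc}
Assume \eqref{ebad} with $p\leq10^{-3}$, and let $z\in\bZ^2$. With probability at least $1-600p$ there is a nearest-neighbor path from $0$ to $z$ made of at most $9(2|z|_1+1)$ cells, none of them bad.
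\end{lemma}

\begin{proof}
Let $k:=|z|_1$ and fix a path $\gamma$ of $k+1$ cells from $0$ to $z$. Let $W$ be the union of $\gamma$ and of the $*$-connected clusters of bad cells that meet $\gamma$. If $|W|\geq2k+2$, then some $*$-connected set of $2k+2$ cells contains $\gamma$ and has its other $k+1$ cells bad. This has probability at most $(484p)^{k+1}\leq484p$. The probability that $0$ or $z$ is bad is at most $2p$. Assume that none of this happens.

Let $W^+$ consist of $W$ and its $*$-neighbors, so that $|W^+|\leq9(2k+1)$. Let $U_0$ be the nearest-neighbor component of $0$ in the set of cells of $W^+$ that are not bad. If $z\in U_0$ we are done. Otherwise, let $\partial$ be the $*$-connected set given by the second fact above. Every path from $0$ to $z$ meets $\partial$ just after its last visit to $U_0$. In particular $\gamma$ meets $\partial$.

Every cell of $\partial\cap W^+$ is bad, since otherwise it would belong to $U_0$. Start from a cell of $\partial\cap\gamma$, which is a bad cell of $W$. Its $*$-neighbors in $\partial$ lie in $W^+$, so they are bad, and so they lie in $W$. By induction all cells of $\partial$ are bad.

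The finite set $\partial$ separates $0$ from $z$, so it separates one of them from infinity. It then meets both horizontal half-lines from that point, and it meets the right one within distance $|\partial|$. The probability that there is such a set of bad cells is at most $2\sum_{j\geq1}j(22p)^j\leq50p$.
\end{proof}

\section{Propagation between cells}\label{prop}

\subsection{The lattice of high dimension}\label{prop-lat}
Let $n:=d-2$ and identify each cell with $\bZ^n$. Fix an integer $h\geq1$, set $s:=132h^2$, and assume that
\begin{equation}\label{ecase}
\bl n\geq500s\,.
\end{equation}
For a cell $z$ write $B_t:=A(t)\cap V_z$, $D_t:=D(B_t)$ and $H_t:=H(B_t)$. By Lemma \ref{ldir}, if $H_t<2h$ then $|B_t|<(56h+5)2h\leq s$. Thus
\begin{equation}\label{eH}
H_t\geq2h\quad\mbox{ for all }t\geq T(z)\,.
\end{equation}

For $x\in B_t$ let
\[
w_t(x):=\frac1{\deg_{B_t}(x)+5}\,.
\]
This is nonincreasing in $t$. A vertex has four neighbors outside its cell, and possibly the neighbor $*$. Therefore
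\begin{equation}\label{ew}
\mbox{a red vertex $x\in V_z$ is captured at rate at most }1/w_t(x)\,.
\end{equation}

The passage from $z$ to a neighboring cell takes two steps. We first show that a seeded cell soon uses half of its directions.

\begin{claim}\label{c1}
There is a test in $z$ which reaches $h$ whenever $T(z)<\infty$ and $D_{T(z)+2/\lambda}<n/2$.
\end{claim}

\begin{proof}
Let $R_t$ be the number of red vertices in $V_z$. While $D_t<n/2$ we give
\begin{itemize}
\item weight $w_t(x)$ to the capture of $x\in V_z$;
\item weight $-1/28$ to each infection along an edge of $V_z$ whose direction is not used by $B_t$;
\end{itemize}
and we set $\kappa:=\lambda nR_t/58$. In this test and in the following ones, all weights and $\kappa$ are zero unless stated otherwise.

If a direction is not used, then both neighbors of a red vertex in that direction are white. So the infections with nonzero weight have total rate $2\lambda(n-D_t)R_t\geq\lambda nR_t$. By \eqref{ew}, the left-hand side of \eqref{etest} is at most $(2-\lambda n/29)R_t$. Since $\lambda n\geq116$, this is at most $-\kappa$, and we have defined a test.

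Each infection with nonzero weight increases $D_t$. Hence their total contribution to $S(t)$ is at least $-D_t/28$.

Now let $I:=[T(z),T(z)+2/\lambda]$ and assume that $D_t<n/2$ up to the end of $I$. Suppose first that $R_t=0$ for some $t\in I$. Then every $x\in B_t$ has been captured, with weight at least $w_t(x)$. By Lemma \ref{ldir} and \eqref{eH},
\[
S(t)\geq H_t-\frac{D_t}{28}\geq\frac{H_t}2\geq h\,.
\]
If instead $R_t\geq1$ throughout $I$, then at the end of $I$ the score is at least
\[
\frac{\lambda n}{58}\cdot\frac2\lambda-\frac n{56}\geq\frac n{61}\geq h\,.\qedhere
\]
\end{proof}

Next we show that a cell which uses half of its directions soon seeds its neighbors.

\begin{claim}\label{c2}
Let $z'$ be a nearest neighbor of $z$. There is a test in $z$ which reaches $h$ whenever there is a time $t_0$ with $D_{t_0}\geq n/2$ and $T(z')>t_0+8s/\lambda$.
\end{claim}

\begin{proof}
For $x\in V_z$ let $x'$ be its neighbor in $V_{z'}$. Call $x$ \emph{exposed} if $x$ is red and $x'$ is white, and let $E_t$ be the number of exposed vertices. While $|A(t)\cap V_{z'}|<s$ we give
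\begin{itemize}
\item weight $\bl w_t(x)/8$ to the capture of an exposed vertex $x$;
\item weight $-1$ to the infection of $x'$ by $x$, for each $x\in V_z$;
\end{itemize}
and we set $\kappa:=\lambda E_t/4$. By \eqref{ew}, the left-hand side of \eqref{etest} is at most $(\bl/4-\lambda/2)E_t\leq-\kappa$. So this is a test.

Let $I:=[t_0,t_0+8s/\lambda]$ and assume that $z'$ is not seeded by the end of $I$. Up to that time the infections contribute at least $-s$ to the score. If $E_t\geq1$ throughout $I$, then at the end of $I$ the score is at least $2s-s\geq h$.

Otherwise $E_t=0$ for some $t\in I$. Consider a vertex $x\in B_t$ such that $x'$ is white at time $t$. It is not red, so it was captured, and it was exposed when this happened. Fewer than $s$ vertices of $B_t$ are not of this kind, and they contribute at most $s/5$ to $H_t$. Moreover $H_t\geq D_t/14\geq n/28$, by Lemma \ref{ldir}. Using \eqref{ecase},
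\[
S(t)\geq\frac\bl8\Big(\frac n{28}-\frac s5\Big)-s\geq\frac{500}{224}\,s-\frac s{40}-s\geq s\geq h\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Choose $h$ with $5e^{-h}\leq p$. Take $C$ so large that $\bl d\geq C$ implies both \eqref{ecase} and $\bl n\geq2s/p$. Lemma \ref{lstart}, with $M=2n$ and $t=1/\lambda$, gives
\[
\bP\big(T(0)>1/\lambda\big)\leq\frac{s(1+\lambda)}{\lambda n}\leq\frac{2s}{\bl n}\leq p\,.
\]

Claim \ref{c1} and Claim \ref{c2} attach five tests to each cell $z$. If $T(z)<\infty$ and none of them reaches $h$, then $D_{T(z)+2/\lambda}\geq n/2$, and $T(z')\leq T(z)+(2+8s)/\lambda$ for all four neighbors $z'$. So in every bad cell one of the five tests reaches $h$. There are $5^{|\Gamma|}$ ways to choose one test in each cell of $\Gamma$. By Lemma \ref{ltest}, all cells of $\Gamma$ are bad with probability at most $(5e^{-h})^{|\Gamma|}\leq p^{|\Gamma|}$.
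\end{proof}

\subsection{The Poisson disc graph}\label{prop-poi}
Let $N:=\rho/5$, the mean number of Poisson points in a cell. The side of the squares was chosen so that the following holds. Two vertices in the same cell, or in nearest-neighbor cells, are always joined by an edge. Moreover, an edge can only join cells at $\ell^\infty$ distance at most $3$.

Call $z$ \emph{regular} if $N/2\leq|V_z|\leq2N$. These events are independent and, for $N\geq2$, each fails with probability at most $4/N$, by Chebyshev's inequality. Set
\[
\eta:=\frac{\bl}{6000}\,,\qquad\delta:=\frac1{100}\,,
\]
and assume that $\eta^8N\geq s$. Define
\[
n_t(z):=|A(t)\cap V_z|\quad\mbox{ and }\quad m_t(z):=\max_{|y-z|_\infty\leq3}n_t(y)\,.
\]
Both are nondecreasing in $t$. A red vertex of $V_z$ is captured at rate at most $49m_t(z)+1\leq50m_t(z)$.

The first claim says that $a$ conquered vertices in a cell produce about $\lambda Na/b$ conquered vertices in the next one, where $b$ bounds the crowding nearby. The tests are defined conditionally on the graph.

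\begin{claim}\label{c3}
Let $z'$ be a nearest neighbor of $z$, and let $a,b,c>0$ satisfy
\begin{equation}\label{eabc}
c\leq a\,,\qquad c\leq\eta N\,,\qquad bc\leq2\eta Na\,.
\end{equation}
There is a test in $z$ which reaches $c/2$ whenever $z'$ is regular and there is a time $t_0$ with
\[
n_{t_0}(z)\geq a\,,\qquad m_{t_0+\delta}(z)\leq b\,,\qquad n_{t_0+\delta}(z')<c\,.
\]
\end{claim}

\begin{proof}
If $z'$ is not regular take the zero test. Otherwise, let $R_t$ be the number of red vertices in $V_z$. While $m_t(z)\leq b$ and $n_t(z')<c$ we give
\begin{itemize}
\item weight $c/a$ to each capture in $V_z$;
\item weight $-1/2$ to each infection of a vertex of $V_{z'}$ by a vertex of $V_z$;
\end{itemize}
and we set $\kappa:=\lambda NR_t/16$. During this period $V_{z'}$ has at least $N/4$ white vertices, and each of them is joined to all of $V_z$. So the left-hand side of \eqref{etest} is at most
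\[
R_t\Big(\frac{100\,bc}a-\frac{\lambda N}4\big(1-e^{-1/2}\big)\Big)\leq\lambda NR_t\Big(\frac1{30}-0.098\Big)\leq-\kappa\,,
\]
and we have a test.

In the situation of the claim these weights are in force up to time $t_0+\delta$, and the infections contribute at least $-c/2$ to the score. If $R_t=0$ for some $t\in[t_0,t_0+\delta]$, then there have been at least $a$ captures in $V_z$, and $S(t)\geq c-c/2$. Otherwise
\[
S(t_0+\delta)\geq\frac{\lambda N}{1600}-\frac c2\geq\eta N-\frac c2\geq\frac c2\,.\qedhere
\]
\end{proof}

We use Claim \ref{c3} with eight triples $(a,b,c)$, all of which satisfy \eqref{eabc} and $c\geq s$:
\[
(s,\,2\eta N,\,s)\qquad\mbox{ and }\qquad(\eta^iN,\,2N,\,\eta^{i+1}N)\,,\quad i=1,\dots,7\,.
\]
The first one passes $s$ conquered vertices on without loss, but only where there is no crowding. The others work under any crowding, but lose a factor $\eta$ at each step. With four choices of $z'$, this gives $32$ tests in each cell. Call a cell \emph{defective} if it is not regular or if one of its $32$ tests reaches $s/2$.

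\begin{claim}\label{c4}
If $z$ is bad, with $L=8\delta$, then some cell within $\ell^\infty$ distance $6$ of $z$ is defective.
\end{claim}

\begin{proof}
Assume that none of these cells is defective and that $T:=T(z)<\infty$. Let $z'$ be a nearest neighbor of $z$. If $m_{T+\delta}(z)\leq2\eta N$, then Claim \ref{c3} with the first triple gives $n_{T+\delta}(z')\geq s$.

Otherwise there is a cell $y_0$ with $|y_0-z|_\infty\leq3$ and $n_{T+\delta}(y_0)\geq\eta N$. We let this crowded cell do the seeding. Take a nearest-neighbor path $y_0,\dots,y_k=z'$, with $0\leq k\leq7$, that stays within $\ell^\infty$ distance $3$ of $z$. All cells within distance $3$ of this path are regular, so $m_t(y_i)\leq2N$ for all $i$ and $t$. Applying Claim \ref{c3} to the pairs $(y_{i-1},y_i)$, with the remaining triples in turn, we get
\[
n_{T+(i+1)\delta}(y_i)\geq\eta^{i+1}N\,,\qquad i=0,\dots,k\,.
\]
Hence $n_{T+8\delta}(z')\geq\eta^8N\geq s$. In both cases $T(z')\leq T+8\delta$, so $z$ is not bad.
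\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $p_0:=4/N+32e^{-s/2}$. Condition on the graph and apply Lemma \ref{ltest}, then use the independence of the events $\{z\mbox{ is regular}\}$. This shows that any $j$ given cells are all defective with probability at most $p_0^j$.

Choose first $s$, and then $C$, so large that $\bl^8\rho\geq C$ implies
\[
\eta^8N\geq s\,,\qquad169\,p_0\leq p^{625}\,,\qquad\frac{16s}{\lambda N}+\frac4N\leq p\,.
\]
If the cell $0$ is regular then the root has at least $N/4$ neighbors in $V_0$. By Lemma \ref{lstart} and the third inequality, $\bP(T(0)>1)\leq p$.

A finite set $\Gamma$ contains $j\geq|\Gamma|/625$ cells at mutual $\ell^\infty$ distance greater than $12$. If they are all bad then, by Claim \ref{c4}, each of them has a defective cell among the $169$ cells within distance $6$, and these defective cells are distinct. This has probability at most $(169p_0)^j\leq p^{|\Gamma|}$.
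\end{proof}

\begin{remark}\label{r2}
In this part the Poisson process was used only through the number of its points in each square. The coexistence statement of Theorem \ref{t2} therefore also holds for the spread-out lattice, obtained by joining the points of $\rho^{-1/2}\bZ^2$ at distance at most $1$. Both proofs need vertices of large degree, so they do not cover nearest-neighbor $\bZ^2$ or the planar Delaunay triangulation. We also do not know whether, for $\lambda<1$, the conquered region has an asymptotic shape.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AEK26} G. Amir, D. Elboim and G. Kozma. No coexistence in the two-type Richardson model when one side is stronger than the other. arXiv:2611.30382 (2026).

\bibitem{DJT20} R. Durrett, M. Junge and S. Tang. Coexistence in chase-escape. \emph{Electron. Commun. Probab.} 25 (2020).

\bibitem{GM05} O. Garet and R. Marchand. Coexistence in two-type first-passage percolation models. \emph{Ann. Appl. Probab.} 15 (2005), 298--330.

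\bibitem{HP98} O. H\"aggstr\"om and R. Pemantle. First passage percolation and a model for competing spatial growth. \emph{J. Appl. Probab.} 35 (1998), 683--692.

\bibitem{HP00} O. H\"aggstr\"om and R. Pemantle. Absence of mutual unbounded growth for almost all parameter values in the two-type Richardson model. \emph{Stochastic Process. Appl.} 90 (2000), 207--222.

\bibitem{HW65} J. M. Hammersley and D. J. A. Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, Springer (1965), 61--110.

\bibitem{HJCW20} A. Hinsen, B. Jahnel, E. Cali and J.-P. Wary. Phase transitions for chase-escape models on Poisson--Gilbert graphs. \emph{Electron. Commun. Probab.} 25 (2020).

\bibitem{H05} C. Hoffman. Coexistence for Richardson type competing spatial growth models. \emph{Ann. Appl. Probab.} 15 (2005), 739--747.

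\bibitem{K05} G. Kordzakhia. The escape model on a homogeneous tree. \emph{Electron. Commun. Probab.} 10 (2005), 113--124.

\bibitem{Ko15} I. Kortchemski. A predator-prey SIR type dynamics on large complete graphs with three phase transitions. \emph{Stochastic Process. Appl.} 125 (2015), 886--917.

\bibitem{KGD21} A. Kumar, P. Grassberger and D. Dhar. Chase-escape percolation on the 2D square lattice. \emph{Physica A} 577 (2021).

\bibitem{P07} L. P. R. Pimentel. Multi-type shape theorems for FPP models. arXiv:math/0411583 (2004).

\bibitem{TKL18} S. Tang, G. Kordzakhia and S. P. Lalley. Phase transition for the chase-escape model on 2D lattices. arXiv:1807.08387 (2018).

\bibitem{T13} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.

\end{thebibliography}

\end{document}
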